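\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lt}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\en}{\mathrm{en}}
\newcommand{\bi}{\mathbf i}
\newcommand{\on}{\operatorname}

\begin{document}

\title[Stably graded exceptional Lie algebras]{Cuspidal character sheaves on stably graded exceptional Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
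We give a short proof of Xue's description of the cuspidal character sheaves on stably graded exceptional Lie algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected almost simple group over $\bC$ with Lie algebra $\Lg$. An automorphism $\theta$ of order $m$ defines a grading $\Lg=\bigoplus_{i\in\bZ/m\bZ}\Lg_i$, and $G_0=G^\theta$ acts on each $\Lg_i$. The grading is \emph{stable} if some closed $G_0$-orbit in $\Lg_1$ has finite stabilisers. A character sheaf on $\Lg_1$ is the Fourier transform of a simple $G_0$-equivariant perverse sheaf on the nilpotent cone of $\Lg_{-1}$. In this paper we give a short proof of the theorem of Xue \cite[Theorem 4.1]{X} that determines the cuspidal character sheaves when $G$ is exceptional and the grading is stable.

Let $W$ be the little Weyl group and $I$ the stabiliser in $G_0$ of a regular semisimple element of $\Lg_1$. Each character $\chi$ of $I$ gives a nearby cycle sheaf, with Fourier transform $\cP_\chi^\dag$. Liu, Tsai, Vilonen and Xue \cite{LTVX} showed that the cuspidal character sheaves are the simple quotients of these sheaves. Grinberg, Vilonen and Xue \cite{GVX} expressed $\cP_\chi^\dag$ through a Hecke algebra whose relations come from gradings of rank one. It remains to find the $W$-orbits of characters, their stabilisers, and the relations. This was done in \cite{VX2} for classical types and in \cite{X} for exceptional types.

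In rank at least $2$, the proof in \cite{X} chooses a Weyl group element for each grading, lists the roots belonging to each reflection, and computes the action of each reflection on generators of $I$. In rank one it uses a number of $b$-functions from the literature, and for one grading of $G_2$ it works out the Fourier transforms of the sheaves on the nilpotent orbits. We start from the same general results \cite{GVX,RLYG} and replace these calculations as follows.
\begin{enumerate}
\item A character of $I$ gives a lift of $\theta$ to an affine transformation with a single fixed point. The orbits and stabilisers are then read from the extended Dynkin diagram.
\item The rank one grading attached to a reflection is forced by the order of the reflection and the characteristic polynomial of $\theta$.
\item A $b$-function is a ratio of Gaussian norms. One lemma on $SL_2$ gives all the norms needed, except for the discriminant of the binary cubic, whose classical $b$-function we quote.
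\item The remaining case in $G_2$ follows from an upper bound of $2$ on the number of sheaves with non-trivial monodromy.
\end{enumerate}
We still go through the list of gradings, but no Weyl group element, list of roots or generator of $I$ is written down. We also get a uniform proof that the character $\det(\,\cdot\,|\Lg_1)$ of $I$ is trivial, which is checked case by case in \cite{VX2,X}.

Several of the tools are borrowed. The endoscopic groups come from \cite{VX2}, and the link between Hecke relations and $b$-functions from \cite{VX3}. The fixed point in (1) is the construction used by DeBacker and Reeder \cite{DR} for depth-zero $L$-packets. Reeder \cite{R} studied the action of $W$ on coinvariants, and found the root systems in (2) for inner $\theta$ with irreducible minimal polynomial. The use of norms in (3) is classical, see \cite{Ki}, and our formula \eqref{castling} is a form of the castling and decomposition formulas, see \cite{U,SS,Lo}. The $b$-functions themselves are not new, see \cite{U,X}.

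We fix notation in \S\ref{sec-rec}, explain the strategy in \S\ref{sec-strategy}, and state the theorem in \S\ref{sec-main}. The characters are classified in \S\ref{sec-char}. The Hecke relations are found in \S\ref{sec-high} for rank at least $2$ and in \S\ref{sec-one} for rank $1$.

\section{Recollections and notation}\label{sec-rec}

We write $\zeta=e^{2\pi\bi/m}$, $\Phi_k$ for the $k$-th cyclotomic polynomial, and $\mu_k$ for the cyclic group of order $k$. A stable grading of order $m$ on a group of type $X$ has type $({}^eX,m)$, where $e$ is the order of $\theta$ modulo inner automorphisms.

\subsection{Stable gradings}\label{ssec-stable}
We use the following facts from \cite{RLYG,S}; see also \cite[\S2]{VX2}. Let $\fa\subset\Lg_1$ be a Cartan subspace. Its dimension is the rank of the grading. The centraliser $T=Z_G(\fa)$ is a maximal torus. Let $\Lt$ be its Lie algebra, $\Sigma$ the root system, $W_G$ the Weyl group, and $Q\subset P=X^*(T)$ the root and weight lattices. Then $\theta$ is elliptic, that is, it fixes no non-zero vector of $P$. Its $\zeta$-eigenspace in $\Lt$ is $\fa$, which contains regular elements, so $\langle\theta\rangle$ acts freely on $\Sigma$. We have
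\[
W=W_G^\theta,\qquad I=T^\theta,\qquad \hat I:=\on{Hom}(I,\bC^*)=P/(1-\theta)P,
\]
and the reflecting hyperplanes of $W$ are the $\fa\cap\ker\alpha$, $\alpha\in\Sigma$. Conversely, an elliptic automorphism of a root system with a regular $\zeta$-eigenvector comes from a stable grading.

The stable gradings and the groups $W$ are listed in \cite[\S8]{RLYG}. The exceptional ones are those in Table \ref{tab1}. For these, the characteristic polynomial of $\theta$ on $P$ is a power of $\Phi_m$ except in seven cases:
\begin{equation}\label{noncyc}
\begin{array}{ccccccc}
(E_6,6)&(E_6,12)&({}^2E_6,4)&({}^2E_6,12)&(E_7,6)&(E_7,14)&(E_7,18)\\
\Phi_6^2\Phi_3&\Phi_{12}\Phi_3&\Phi_4^2\Phi_2^2&\Phi_{12}\Phi_6&\Phi_6^3\Phi_2&\Phi_{14}\Phi_2&\Phi_{18}\Phi_2
\end{array}
\end{equation}

We also use Springer's conjugacy theorem \cite[Theorems 4.2, 6.4]{S}. If a linear map $\pi$ of finite order normalises a finite reflection group $W'$, then any two elements of $W'\pi$ having a regular $\zeta$-eigenvector are conjugate under $W'$.

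\subsection{Kac diagrams}\label{ssec-kac}
Let $\alpha_i$ be the simple affine roots of type ${}^eX$, with marks $n_i$. We use Bourbaki's numbering, with affine node $0$. For ${}^2E_6$ the nodes $0,\dots,4$ form a chain with marks $1,2,3,2,1$. The Kac labels of a stable grading are $0$ or $1$. Let $J$ be the set of nodes labelled $0$. By \cite[Proposition 8.6]{Ka}, $G_0$ has simple roots $\alpha_j$, $j\in J$, and
\[
\Lg_1=\bigoplus_{i\notin J}V_i,\qquad V_i\text{ irreducible of lowest weight }\alpha_i.
\]
On the connected centre of $G_0$ the only relation among these weights is $\sum_{i\notin J}n_i\alpha_i=0$. If $V_i$ is a line we write $x_i$ for a coordinate on it.

\subsection{Hecke algebras}
A Hecke algebra of a complex reflection group $C$ is the quotient of the group algebra of its braid group by one relation $p(\sigma_s)=0$ for each class of distinguished reflections $s$. Here $\sigma_s$ is a braid generator and $p$ has degree $|s|$, the order of $s$. We specify the algebra by listing the polynomials $p$, and $s$ takes the one of degree $|s|$. When two cubics are listed for $G_5$, they belong to its two classes. Reflection groups are named as by Shephard and Todd.

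\section{General strategy}\label{sec-strategy}

\subsection{Reduction to rank one}\label{ssec-gvx}
For a suitable pinning, $\theta$ is the product of $\on{Int}\check\varrho(\zeta)$ and a pinned automorphism, where $\check\varrho$ is half the sum of the positive coroots. The sum $E$ of the simple root vectors then lies in $\Lg_1$. A Kostant slice through $E$ gives a splitting
\[
\widetilde B_W:=\pi_1^{G_0}(\Lg_1^{rs})\cong B_W\ltimes I,
\]
where $\Lg_1^{rs}$ is the regular semisimple locus and $B_W$ is the braid group of $W$.

Let $\chi\in\hat I$, and write $\chi_0$ for the trivial character. Let $W_\chi$ be the stabiliser of $\chi$, let $W_\chi^0$ be the subgroup generated by the reflections in $W_\chi$, and let $\widetilde B_W^{\chi,0}$ be its preimage in $\widetilde B_W$. We extend $\chi$ to $\widetilde B_W^{\chi,0}$ using the splitting.

For a distinguished reflection $s\in W$, let $G_s$ be the derived group of the centraliser of its hyperplane. It is simply connected, and $\theta$ induces on it a stable grading of rank one with little Weyl group $\langle s\rangle$. Put
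\[
I_s=I\cap G_s,\qquad \chi_s=\chi|_{I_s},\qquad d_s=\text{the order of }\chi_s,\qquad e_s=[\langle s\rangle:\langle s\rangle\cap W_\chi].
\]

\begin{theorem}[{\cite[Theorem 2.23]{GVX}; see also \cite[\S2]{VX2}, \cite{LTVX}}]\label{thm-gvx}
The sheaf $\cP_\chi^\dag$ depends only on the $W$-orbit of $\chi$. It is $\on{IC}(\Lg_1^{rs},\cM_\chi)$, where
\[
\cM_\chi=\Bigl(\bC[\widetilde B_W]\otimes_{\bC[\widetilde B_W^{\chi,0}]}(\bC_\chi\otimes\bC_\rho\otimes\cH_{W_\chi^0})\Bigr)\otimes\bC_\tau
\]
and $\tau=\det(\,\cdot\,|\Lg_1)\in\hat I$. Let $R_{\chi,s}$ be the characteristic polynomial of the braid generator, lifted by the splitting, on the local system attached to $(G_s,\theta,\chi_s)$. Then $R_{\chi,s}(z)=\bar R_{\chi,s}(z^{e_s})$ for a polynomial $\bar R_{\chi,s}$, which is the relation for $s^{e_s}$ in the Hecke algebra $\cH_{W_\chi^0}$. The character $\rho$ is trivial if $\bar R_{\chi,s}=z-1$ whenever $e_s=|s|$.
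\end{theorem}

Other conventions replace $\chi$ by $\chi^{-1}$ or $z$ by $z^{-1}$. Neither changes any relation found below.

Finally, let $\lambda\in P$ represent $\chi$ and put $\xi=(1-\theta)^{-1}\lambda\in P\otimes\bQ$. The class of $\xi$ modulo $P$ is a $\theta$-fixed point of the dual torus. Its connected centraliser in the dual group is the endoscopic group $\check G(\chi)^0$ of \cite[\S5]{VX2}, with root system
\[
\check\Sigma_\chi=\{\check\alpha:\langle\xi,\check\alpha\rangle\in\bZ\}.
\]
The grading induced on it has little Weyl group $W_\chi^\en=W\cap W(\check\Sigma_\chi)\subset W_\chi^0$. We write $\cH_{W_\chi^\en}$ for the Hecke algebra of the trivial character of that grading.

\subsection{Rank one and $b$-functions}\label{ssec-b}
Suppose $\dim\fa=1$. Then $\bC[\Lg_1]^{G_0}=\bC[f]$ with $\deg f=|W|$, and $G_0\times\bC^*$ is transitive on $\Lg_1^{rs}=\{f\neq0\}$. We write $\sigma$ for the generator of $B_W$ and $R_\chi$ for $R_{\chi,s}$. Thus $R_\chi$ is the characteristic polynomial of the monodromy of $\cM_\chi$ along the punctured slice.

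Let $f^*$ generate the invariants on $\Lg_{-1}=\Lg_1^*$. Let $u$ be a product of rational powers of the irreducible factors of $f$ that transforms by a character $\psi$ of $G_0$. By transitivity,
\[
f^*(\partial)(uf^\nu)=b(\nu)\,uf^{\nu-1},
\]
where $b$ is a polynomial in $\nu$ and in the exponents of $u$. Since $f$ is a coordinate on the slice, exactly one irreducible factor vanishes at $E$. If $\kappa$ is its exponent in $u$, then $u$ is a constant multiple of $f^\kappa$ on the slice.

The next statement is a version of \cite[Theorem 4.3]{VX3}. We prove it directly, so that no condition on the zeros of $b$ has to be checked.

\begin{proposition}\label{prop-b}
If $\chi=\psi|_I$ and $\nu_j$ are the zeros of $b$, then $R_\chi(z)=\prod_j(z-e^{2\pi\bi(\nu_j+\kappa)})$.
\end{proposition}

\begin{proof}
Let $X=\{f^*=1\}=G_0y_0\cong G_0/I$. By \cite[\S4]{GVX}, the stalk of $\cM_\chi$ at $v$ is the middle homology of the pair $(X,\{\on{Re}\langle y,v\rangle\ll0\})$ with coefficients twisted by $\chi$. It has a basis of Lefschetz thimbles, one at each of the $|W|$ critical points of $\langle\,\cdot\,,v\rangle$ on $X$. These are non-degenerate and have distinct critical values. For a class $\gamma$ consider the period (cf.\ \cite{Ph})
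\[
\Pi_\gamma(v)=\int_\gamma e^{\langle gy_0,v\rangle}\psi(g)\,dg .
\]
No non-zero nilpotent element commutes with $v$, so the gradient of $\langle\,\cdot\,,v\rangle$ on $X$ is bounded below outside a compact set. Hence $\gamma$ is represented by a semialgebraic chain on which $\on{Re}\langle y,v\rangle\le C-\epsilon|y|$, and $\Pi_\gamma$ is holomorphic near $v$.

The function $\Pi_\gamma$ transforms under $\Lg_0$ as $u$ does, and $f^*(\partial)\Pi_\gamma=\Pi_\gamma$. So $\Pi_\gamma=u\cdot h(f)$, where
\[
b(t\partial_t)h=th .
\]
By stationary phase, the periods of the $|W|$ thimbles grow at different exponential rates along a generic ray, so they are linearly independent. Since $\deg b\le|W|$, the periods identify $\cM_\chi$ with $u$ times the solutions of this equation. The equation has a regular singularity at $t=0$ with exponents $\nu_j$. Now restrict to the slice.
\end{proof}

We may ignore $\kappa$ if the exponents of $u$ lie in $\frac1d\bZ$ and $\prod_j(z-e^{2\pi\bi\nu_j})$ is a polynomial in $z^d$. This will cover every case but one.

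If $m$ is the (twisted) Coxeter number, then $J=\emptyset$ and $f=\prod x_i^{n_i}$. Take $\psi=\sum k_i\alpha_i$ and $u=\prod x_i^{k_i}$. Then $b(\nu)=\prod_i\prod_{0\le j<n_i}(n_i\nu+k_i-j)$, and if $\kappa$ can be ignored we recover the result of \cite[\S6]{VX2}:
\begin{equation}\label{cox}
R_\chi(z)=\prod_i\bigl(z^{n_i}-e^{-2\pi\bi k_i}\bigr).
\end{equation}

\section{Main results}\label{sec-main}

\begin{theorem}[Xue]\label{main}
Let $G$ be simply connected and let $\theta$ be stable of exceptional type, including ${}^3D_4$. For every $\chi\in\hat I$ we have $\cP_\chi^\dag\cong\on{IC}(\Lg_1^{rs},\cM_\chi)$ with
\[
\cM_\chi=\bC[\widetilde B_W]\otimes_{\bC[\widetilde B_W^{\chi,0}]}(\bC_\chi\otimes\cH_{W_\chi^0}).
\]
Table \ref{tab1} gives $I$, $W$ and the Hecke algebra for $\chi_0$. Tables \ref{tab2} and \ref{tab3} list all non-trivial $W$-orbits in $\hat I$, with their endoscopic groups, stabilisers and Hecke algebras.
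\end{theorem}

\begin{table}[htbp]
\small
$\begin{array}{llll|llll}
\text{type}&I&W&\text{relations}&\text{type}&I&W&\text{relations}\\\hline
m=2&\mu_2^{\on{rank}G}&W_G&\Phi_1^2&({}^2E_6,4)&\mu_4^2&G_8&\Phi_1^4\\
(G_2,3)&\mu_3&\mu_6&\Phi_1^3\Phi_2\Phi_6&({}^2E_6,6)&1&G_{25}&\Phi_1^2\Phi_2\\
(G_2,6)&1&\mu_6&\Phi_1^3\Phi_2\Phi_3&({}^2E_6,12)&1&\mu_{12}&\Phi_1^5\Phi_2^5\Phi_6\\
({}^3D_4,3)&\mu_3^2&G_4&\Phi_1^3&({}^2E_6,18)&1&\mu_9&\Phi_1^5\Phi_2^2\Phi_3\\
({}^3D_4,6)&1&G_4&\Phi_1^2\Phi_2&(E_8,3)&\mu_3^4&G_{32}&\Phi_1^3\\
({}^3D_4,12)&1&\mu_4&\Phi_1^3\Phi_2&(E_8,4)&\mu_2^4&G_{31}&\Phi_1^2\\
(F_4,3)&\mu_3^2&G_5&\Phi_1^3&(E_8,5)&\mu_5^2&G_{16}&\Phi_1^5\\
(F_4,4)&\mu_2^2&G_8&\Phi_1^3\Phi_2&(E_8,6)&1&G_{32}&\Phi_1^2\Phi_2\\
(F_4,6)&1&G_5&\Phi_1^2\Phi_2&(E_8,8)&\mu_2^2&G_9&\Phi_1^2,\ \Phi_1^4\\
(F_4,8)&\mu_2&\mu_8&\Phi_1^5\Phi_2\Phi_4&(E_8,10)&1&G_{16}&\Phi_1^3\Phi_2^2\\
(F_4,12)&1&\mu_{12}&\Phi_1^5\Phi_2^3\Phi_3\Phi_4&(E_8,12)&1&G_{10}&\Phi_1^2\Phi_2,\ \Phi_1^3\Phi_2\\
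(E_6,3)&\mu_3^3&G_{25}&\Phi_1^3&(E_8,15)&1&\mu_{30}&\Phi_1^9\Phi_2^9\Phi_3\Phi_5\Phi_6^3\\
(E_6,6)&Z_G&G_5&\Phi_1^2\Phi_2,\ \Phi_1^3&(E_8,20)&1&\mu_{20}&\Phi_1^9\Phi_2^5\Phi_4\Phi_5\\
(E_6,9)&Z_G&\mu_9&\Phi_1^7\Phi_3&(E_8,24)&1&\mu_{24}&\Phi_1^9\Phi_2^5\Phi_3^3\Phi_4\Phi_6\\
(E_6,12)&Z_G&\mu_{12}&\Phi_1^7\Phi_2^3\Phi_3&(E_8,30)&1&\mu_{30}&\Phi_1^9\Phi_2^5\Phi_3^3\Phi_4^2\Phi_5\Phi_6\\
(E_7,6)&Z_G&G_{26}&\Phi_1^2,\ \Phi_1^2\Phi_2\\
(E_7,14)&Z_G&\mu_{14}&\Phi_1^8\Phi_2^4\Phi_4\\
(E_7,18)&Z_G&\mu_{18}&\Phi_1^8\Phi_2^4\Phi_3^2\Phi_4\\\hline
\end{array}$
\medskip
\caption{The trivial character. The row $m=2$ covers $G_2,F_4,{}^2E_6,E_7,E_8$, and $Z_G$ is the centre of $G$.}\label{tab1}
\end{table}

\begin{table}[htbp]
\small
$\begin{array}{llll|llll}
\text{type}&\check G(\chi)^0&W_\chi&\text{relations}&\text{type}&\check G(\chi)^0&W_\chi&\text{relations}\\\hline
(G_2,2)&A_1^2&S_2\times S_2&\Phi_1^2&({}^2E_6,2)&{}^2D_5&W_{D_5}&\Phi_1^2\\
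(G_2,3)&A_2&\mu_3&\Phi_1^3&({}^2E_6,4)&{}^2D_5&G_{4,1,2}&\Phi_1^2,\ \Phi_1^4\\
({}^3D_4,3)&A_2&\mu_3&\Phi_1^3&({}^2E_6,4)&A_3A_1^2&\mu_4\times\mu_2&\Phi_1^2,\ \Phi_1^4\\
(F_4,2)&C_3A_1&W_{C_3}\times S_2&\Phi_1^2&(E_8,2)&D_8&W_{D_8}&\Phi_1^2\\
(F_4,2)&B_4&W_{B_4}&\Phi_1^2&(E_8,2)&E_7A_1&W_{E_7}\times S_2&\Phi_1^2\\
(F_4,3)&A_2^2&\mu_3^2&\Phi_1^3&(E_8,3)&E_6A_2&G_{25}\times\mu_3&\Phi_1^3\\
(F_4,4)&B_4&G_{4,1,2}&\Phi_1^2,\ \Phi_1^3\Phi_2&(E_8,4)&D_8&G_{4,2,4}&\Phi_1^2\\
(F_4,8)&B_4&\mu_8&\Phi_1^5\Phi_2^3&(E_8,5)&A_4^2&\mu_5^2&\Phi_1^5\\
({}^2E_6,2)&{}^2A_5A_1&S_6\times S_2&\Phi_1^2&(E_8,8)&D_8&G_{8,2,2}&\Phi_1^2,\ \Phi_1^4\\\hline
\end{array}$
\medskip
\caption{Non-trivial characters in types $G_2,{}^3D_4,F_4,{}^2E_6,E_8$. Each entry is one orbit, and $W_\chi=W_\chi^0=W_\chi^\en$.}\label{tab2}
\end{table}

\begin{table}[htbp]
\small
$\begin{array}{lcllll}
\text{type}&\text{orbits}&\check G(\chi)^0&W_\chi&\cH_{W_\chi^0}&\cH_{W_\chi^\en}\\\hline
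(E_6,3)&2&{}^3D_4&\mu_3\ltimes G_4&G_4:\ \Phi_1^3\\
(E_6,3)&1&A_2^3&\mu_3\ltimes\mu_3^3&\mu_3^3:\ \Phi_1^3\\
(E_6,6)&2&{}^3D_4&G_5&G_5:\ \Phi_1^2\Phi_2,\ \Phi_1\Phi_3&G_4:\ \Phi_1^2\Phi_2\\
(E_6,9)&2&A_2^3&\mu_9&\mu_9:\ \Phi_1^3\Phi_3^3&\mu_3:\ \Phi_1^3\\
(E_6,12)&2&{}^3D_4&\mu_{12}&\mu_{12}:\ \Phi_1^3\Phi_2\Phi_3^3\Phi_6&\mu_4:\ \Phi_1^3\Phi_2\\
(E_7,2)&1&{}^2A_7&\mu_2\ltimes S_8&S_8:\ \Phi_1^2\\
(E_7,2)&1&D_6A_1&W_{D_6}\times S_2&W_{D_6}\times S_2:\ \Phi_1^2\\
(E_7,2)&1&{}^2E_6&\mu_2\ltimes W_{E_6}&W_{E_6}:\ \Phi_1^2\\
(E_7,6)&1&{}^2E_6&G_{26}&G_{26}:\ \Phi_1\Phi_2,\ \Phi_1^2\Phi_2&G_{25}:\ \Phi_1^2\Phi_2\\
(E_7,14)&1&{}^2A_7&\mu_{14}&\mu_{14}:\ \Phi_1^5\Phi_2^5\Phi_4^2&\mu_7:\ \Phi_1^5\Phi_2^2\\
(E_7,18)&1&{}^2E_6&\mu_{18}&\mu_{18}:\ \Phi_1^5\Phi_2^5\Phi_3\Phi_4^2\Phi_6&\mu_9:\ \Phi_1^5\Phi_2^2\Phi_3\\\hline
\end{array}$
\medskip
\caption{Non-trivial characters in types $E_6,E_7$. The last column is blank when $W_\chi^\en=W_\chi^0$.}\label{tab3}
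\end{table}

\begin{remark}
The tables agree with \cite{X} apart from three misprints there. The relation for $\mu_7$ is printed as $\Phi_1^5\Phi_2$, which has degree $6$. The exponent $m-2\ell$ in the definition of $\cH^\ell G_{m,1,r}$ should be $m-\ell$. The grading on $D_6$ in $(E_7,2)$ is inner.
\end{remark}

The formula for $\cM_\chi$ follows from Theorem \ref{thm-gvx} and the next two lemmas. The first holds in all types.

\begin{lemma}
The character $\tau$ is trivial.
\end{lemma}

\begin{proof}
The group $I$ acts trivially on $\fa$. Each $\theta$-orbit of roots contributes one further line to $\Lg_1$, on which $I$ acts through any root of the orbit. So $\tau$ is the class in $P/(1-\theta)P$ of the sum of a set of orbit representatives.

As in \cite[Proposition 4.10]{S}, choose a generic $a\in\fa$ and put $\Sigma^+=\{\alpha:\on{Re}\alpha(a)>0\}$. The values $\alpha(a)$ on an orbit form a regular $m$-gon centred at $0$, which $\theta$ rotates by one step. Hence $\Sigma^+\setminus\theta\Sigma^+$ is a set of representatives. Its sum is $(1-\theta)\varrho$, where $\varrho\in P$ is half the sum of $\Sigma^+$.
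\end{proof}

\begin{lemma}
The character $\rho$ is trivial.
\end{lemma}

\begin{proof}
In rank one, \S\ref{sec-char} shows that $W_\chi\ne1$, so $e_s\ne|s|$. In higher rank every $R_{\chi,s}$ vanishes at $1$, by Proposition \ref{prop-local}. So $\bar R_{\chi,s}=z-1$ when it has degree one.
\end{proof}

\section{Characters and endoscopic groups}\label{sec-char}

In this section we determine $I$, the orbits in $\hat I$, and the groups $\check G(\chi)^0$, $W_\chi^\en$ and $W_\chi$.

\subsection{The group $I$}
Suppose $\theta$ has characteristic polynomial $\Phi_m^r$. Then $P$ is a projective $\bZ[\zeta]$-module of rank $r$. So $I\cong\mu_p^r$ if $m$ is a power of a prime $p$, and $I=1$ otherwise.

In the cases \eqref{noncyc} we use $|I|=\det(1-\theta)$. This gives $I=Z_G$ for the inner types and $I=1$ for $({}^2E_6,12)$. For $({}^2E_6,4)$ it gives $|I|=16$, and $I$ is killed by $4$ because $1+\theta+\theta^2+\theta^3=0$.

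\subsection{Lifting $\theta$}
Let $\chi,\lambda,\xi$ be as in \S\ref{ssec-gvx}. The stabiliser of $\xi$ in the affine Weyl group $W_{\rm aff}=Q\rtimes W_G$ is generated by reflections and maps isomorphically to $W(\check\Sigma_\chi)$. Thus for $w\in W$,
\begin{equation}\label{crit}
w\in W_\chi\iff\xi-w\xi\in P,\qquad w\in W_\chi^\en\iff\xi-w\xi\in Q .
\end{equation}
Write $\widetilde W=P\rtimes W_G=W_{\rm aff}\rtimes\Omega$, where $\Omega\cong P/Q$ stabilises the fundamental alcove. The vertices of the alcove correspond to the nodes of the extended Dynkin diagram of $\check\Sigma$. Let $\check n_i$ be their marks.

The affine map $\tilde\theta:x\mapsto\theta x+\lambda$ has $\xi$ as its only fixed point. Two characters are $W$-conjugate if and only if their maps $\tilde\theta$ are $\widetilde W$-conjugate, and $W_\chi$ is isomorphic to the centraliser of $\tilde\theta$ in $\widetilde W$. Conjugate $\tilde\theta$ so that $\xi$ lies in the closed alcove, and let $O$ be the set of vertices of the smallest face containing $\xi$. Write $\tilde\theta=y\pi$, where $y\in W_{\rm aff}$ and $\pi$ is a symmetry of the alcove.

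\begin{proposition}\label{prop-alcove}
\begin{enumerate}
\item The set $O$ is a single $\pi$-orbit, the other nodes form a base of $\check\Sigma_\chi$, and $y\in W(\check\Sigma_\chi)$. The order of $\chi$ is $\sum_{i\in O}\check n_i$.
\item Characters whose pairs $(\pi,O)$ are $\Omega$-conjugate lie in the same $W$-orbit.
\item The group $W_\chi/W_\chi^\en$ is isomorphic to the stabiliser of $(\pi,O)$ in $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
The closed alcove is a fundamental domain for $W_{\rm aff}$, so $\pi$ and $y$ both fix $\xi$. Then $y$ fixes the face of $\xi$ pointwise, so every $\pi$-fixed point of this face is fixed by $\tilde\theta$. Hence $O$ is one orbit and $\xi$ is its barycentre. Its Kac coordinates are $1$ on $O$ and $0$ elsewhere, which gives (1).

Two maps $\tilde\theta$ with the same pair have the same fixed point $\xi$ and lie in the same coset $W(\check\Sigma_\chi)\pi$. Both have a regular $\zeta$-eigenvector, so they are conjugate by Springer's theorem. This gives (2).

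The centraliser of $\tilde\theta$ fixes $\xi$, so it maps to the stabiliser of $(\pi,O)$. The kernel is $W_\chi^\en$. If $\omega\in\Omega$ stabilises the pair, then Springer's theorem makes $\omega\tilde\theta\omega^{-1}$ conjugate to $\tilde\theta$ under $W(\check\Sigma_\chi)$. So the map is onto.
\end{proof}

\subsection{The orbits}
In the inner types, $\pi\in\Omega$ is the class of $\lambda$ in $P/Q$, that is, $\chi|_{Z_G}$. In types ${}^2E_6$ and ${}^3D_4$, $\pi$ is unique up to $\Omega$-conjugacy and has trivial centraliser in $\Omega$. So $W_\chi=W_\chi^\en$ outside the inner types $E_6$ and $E_7$.

The possible orders of $\chi$ are known from the exponent of $I$. Deleting a $\pi$-orbit with that sum of marks from the extended diagram gives the following candidates for $\check\Sigma_\chi$.
\[
\begin{array}{l|l|l|l}
&\text{order }2&\text{order }3&\text{order $4$ or $5$}\\\hline
G_2&A_1^2&A_2&\\
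{}^3D_4&&A_2&\\
F_4&B_4,\ C_3A_1&A_2^2&\\
E_8&D_8,\ E_7A_1&E_6A_2,\ A_8&A_4^2\ \ (5)\\
{}^2E_6&{}^2D_5,\ {}^2A_5A_1&&A_3A_1^2\ \ (4)\\
E_6,\ \pi=1&&A_2^3&\\
E_6,\ \pi\ne1&&{}^3D_4,\ A_2^3&\\
E_7,\ \pi=1&D_6A_1,\ A_7&&\\
E_7,\ \pi\ne1&{}^2E_6,\ {}^2A_7&&
\end{array}
\]
Here $\pi$ swaps the two factors $A_1$ in $A_3A_1^2$, and a non-trivial $\pi$ permutes the factors of $A_2^3$. By Proposition \ref{prop-alcove}(2), each candidate gives at most one orbit for each class of $\pi$.

Suppose $\pi$ fixes every node of a component $A_k$. Then $\theta$ acts on it as an elliptic element of $S_{k+1}$, hence as a $(k+1)$-cycle, and so $m=k+1$. This removes $A_8$ and the untwisted $A_7$. For $m>2$ it also removes $C_3A_1$, $E_7A_1$, ${}^2A_5A_1$ and $D_6A_1$.

The group $W_\chi^\en$ is the product of the little Weyl groups of the stable gradings on the $\theta$-orbits of components, so it is read from \cite[\S8]{RLYG}. It remains to see which candidates occur.

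\smallskip
\emph{The case $m=2$.} Here $\hat I=\frac12P/P$, so all remaining candidates of order $2$ occur. Since $W=W_G$, the group $W_\chi$ is the semidirect product of $W(\check\Sigma_\chi)$ and the stabiliser of $O$ in $\Omega$.

\smallskip
\emph{Types $G_2,{}^3D_4,F_4,E_8$ with $m>2$ and $I\neq1$.} One candidate is left, so the non-trivial characters form one orbit.

\smallskip
\emph{Type $({}^2E_6,4)$.} The two candidates give $G_{4,1,2}$ and $\mu_4\times\mu_2$, of index $3$ and $12$ in $G_8$. Since $|I|=16$, both occur. So $I$ has exactly three elements of order $2$, and $I\cong\mu_4^2$.

\smallskip
\emph{Inner types $E_6,E_7$ with $m>2$.} Every $\pi\in\Omega$ occurs, since $Z_G\subset I$. A non-trivial $\chi$ with $\pi=1$ exists only for $(E_6,3)$. Now let $\pi\ne1$, and note that $m$ divides $|\check\Sigma_\chi|$. In $E_7$ the candidates have $72$ and $56$ roots, so we get ${}^2E_6$ for $m=6,18$ and ${}^2A_7$ for $m=14$. In $E_6$ the candidate $A_2^3$ forces $\theta$ to have trace $0$, which holds only for $m=9$. For $m=9$ the candidate ${}^3D_4$ is impossible, as $9\nmid24$.

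If $I=Z_G$, then $W_\chi=W_\chi^0=W$. For $(E_6,3)$, Proposition \ref{prop-alcove}(3) gives $W_\chi/W_\chi^\en\cong\mu_3$, and the extension splits. For ${}^3D_4$ it is split by $\theta$. For $A_2^3$ the group $W_\chi$ is the centraliser of a triple of $3$-cycles in $S_3\wr\mu_3$, which is $\mu_3\wr\mu_3$.

\smallskip
This proves the entries for $I$, the orbits, $\check G(\chi)^0$, $W_\chi$ and $W_\chi^\en$. The relations in the last column of Table \ref{tab3} are by definition those of $\chi_0$ for the endoscopic grading. They are entries of Table \ref{tab1} or, for $(A_2,3)$ and $({}^2A_7,14)$, instances of \eqref{cox}.

\section{Stable gradings of rank at least 2}\label{sec-high}

Let $s\in W$ be a distinguished reflection and let $\Sigma_s$ be the root system of $G_s$. The sets $\Sigma_s$ partition $\Sigma$. Each $\theta$-orbit of components of $\Sigma_s$ contributes to the rank of the grading on $G_s$, so $\theta$ permutes the $c$ components cyclically. The grading on $G_s$ is therefore equivalent to the grading by $\theta^c$ on one component. This is stable of rank one and order $m'=m/c$. We call its type the \emph{local type} of $s$.

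\begin{proposition}\label{prop-types}
The local type of $s$ is as follows.
\[
\begin{array}{l|l|l|l}
|s|&\text{local type}&\text{when}&R_{\chi_0,s}\\\hline
2&(A_1,2)&\text{always}&\Phi_1^2\\
3&(A_2,3)&m=3,\text{ and one class in }(E_6,6)&\Phi_1^3\\
3&({}^2A_2,6)&\text{otherwise}&\Phi_1^2\Phi_2\\
4&(A_3,4)&({}^2E_6,4)&\Phi_1^4\\
4&(B_2,4)&(F_4,4)&\Phi_1^3\Phi_2\\
4&({}^2D_4,8)&(E_8,8)&\Phi_1^4\\
4&({}^3D_4,12)&(E_8,12)&\Phi_1^3\Phi_2\\
5&(A_4,5)&(E_8,5)&\Phi_1^5\\
5&({}^2A_4,10)&(E_8,10)&\Phi_1^3\Phi_2^2
\end{array}
\]
\end{proposition}

\begin{proof}
In the groups $W$ of rank at least $2$ in Table \ref{tab1} we have $|s|\le5$. By \cite[\S8]{RLYG}, the stable gradings of rank one whose little Weyl group has order at most $5$ are
\[
\begin{array}{c|cccccccccccc}
&A_1&A_2&{}^2A_2&{}^2A_3&A_3&B_2&{}^2D_4&{}^3D_4&A_4&{}^2A_4&{}^2A_5&{}^2D_5\\\hline
m'&2&3&6&6&4&4&8&12&5&10&10&10\\
|s|&2&3&3&3&4&4&4&4&5&5&5&5
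\end{array}
\]
In each of them $m'$ is the (twisted) Coxeter number, so the last column of the proposition follows from \eqref{cox}.

Suppose the characteristic polynomial of $\theta$ is a power of $\Phi_m$. On the span of $\Sigma_s$ it is then exactly $\Phi_m$, so a component has rank $m'\varphi(m)/m$, where $\varphi$ is Euler's function. Together with $|s|$ this determines the local type, except that it does not separate $B_2$ from ${}^2D_4$. For $m=4$ we must have $B_2$, since $m'\mid m$. For $m=8$ we must have ${}^2D_4$, since $E_8$ is simply laced.

Three cases of \eqref{noncyc} have rank at least $2$. For $({}^2E_6,4)$ we have $|s|=4$ and $m'\mid4$, so the simply laced local type is $A_3$. For $(E_7,6)$ there are $21$ orbits of roots and $G_{26}$ has $21$ hyperplanes, so each $\Sigma_s$ has $6$ roots. For $(E_6,6)$ there are $12$ orbits of roots and $G_5$ has two classes of $4$ hyperplanes. So $|\Sigma_s|=6$ for one class and $12$ for the other. The first is ${}^2A_2$. The second is $A_2^2$ and not ${}^2A_3$, because $-1$ is not an eigenvalue of $\theta$.
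\end{proof}

This proves Table \ref{tab1} in rank at least $2$.

\begin{proposition}\label{prop-local}
If $d_s=1$ then $R_{\chi,s}=R_{\chi_0,s}$. Otherwise $R_{\chi,s}=(z^{d_s}-1)^{|s|/d_s}$. In both cases $s^j\in W_\chi^\en$ if and only if $d_s\mid j$.
\end{proposition}

\begin{proof}
The vector $\xi-s^j\xi$ lies in the span of $\Sigma_s$ and depends only on the projection of $\xi$ to that span. Also $Q\cap\bQ\Sigma_s=\bZ\Sigma_s$, since $\Sigma_s$ is a Levi subsystem. By \eqref{crit} we may therefore replace $G$ by $G_s$, and then by one simple factor. If $d_s=1$ there is nothing to prove. Otherwise $I_s\ne1$, and the local type is $A_{n-1}$, $B_2$ or ${}^2D_4$.

We apply \eqref{cox}. In type $A_{n-1}$, the fundamental weight $\omega_l$ has $k_i\equiv-il/n$ modulo $\bZ$, and gives $(z^{d_s}-1)^{n/d_s}$. In type $B_2$, the spin weight $\frac12\alpha_1+\alpha_2$ gives $(z^2-1)^2$. In type ${}^2D_4$, the group $G_0$ is a maximal torus of $\on{Spin}_7$ and $I_s$ is the centre of $\on{Spin}_7$. The spin weight $\frac12(\alpha_1+2\alpha_2+3\alpha_3)$ again gives $(z^2-1)^2$. These are polynomials in $z^{d_s}$, so neither $\kappa$ nor a change of the lifted braid generator by an element of $I_s$ affects them.

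In types $A_{n-1}$ and $B_2$ we have $\hat I=P/Q$ and $\langle s\rangle=\langle\theta\rangle$, and
\[
\xi-\theta^j\xi=(1+\theta+\dots+\theta^{j-1})\lambda\equiv j\lambda\pmod Q .
\]
In type ${}^2D_4$ we have $\langle s\rangle=\langle\theta^2\rangle$, and we may take for $\lambda$ a half-spin weight of $D_4$. Then $\xi-\theta^{2j}\xi\equiv j(\lambda+\theta\lambda)$, and $\lambda+\theta\lambda$ has order $2$ in $P/Q$. Now use \eqref{crit}.
\end{proof}

Let $\chi\ne\chi_0$. For $(E_6,6)$ and $(E_7,6)$ we have $W_\chi^0=W$, and $\chi$ is faithful, so $d_s=|I_s|$. The local types ${}^2A_2$, $A_2$, $A_1$ thus give the relations $\Phi_1^2\Phi_2$, $z^3-1$, $z^2-1$, as in Table \ref{tab3}.

In all other cases $W_\chi^0=W_\chi^\en$. By \S\ref{sec-char} this needs proof only for $(E_6,3)$ and $(E_7,2)$. There $\Sigma_s$ is conjugate to a subdiagram $A_2$ or $A_1$, and some other node is joined to exactly one of its nodes. Pairing with the simple coroots of these two joined nodes shows that $P\cap\bQ\Sigma_s=\bZ\Sigma_s$. By \eqref{crit}, every reflection in $W_\chi$ then lies in $W_\chi^\en$.

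Proposition \ref{prop-local} now gives $e_s=d_s$. Hence $\bar R_{\chi,s}=R_{\chi_0,s}$ if $d_s=1$, and $\bar R_{\chi,s}=\Phi_1^{|s|/d_s}$ otherwise. Since $|s|\le5$, the second case has $s^{e_s}\ne1$ only for $|s|=4$ and $d_s=2$. So a distinguished reflection of $W_\chi^0$ has relation $\Phi_1^2$ if its order is $2$, and otherwise has the same relation as in Table \ref{tab1}. This proves Theorem \ref{main} in rank at least $2$.

\section{Stable gradings of rank 1}\label{sec-one}

\subsection{Norms}
Give $\Lg_1$ a Hermitian form invariant under a maximal compact subgroup of $G_0$, with the $V_i$ orthogonal. For a polynomial $F$, let $\|F\|^2$ be the mean of $|F|^2$ for the standard complex Gaussian measure. Monomials in orthonormal coordinates are orthogonal, with $\|x^a\|^2=a!$, and the adjoint of multiplication by $F$ is $\bar F(\partial)$. So, after scaling $f^*$,
\[
b(\nu)=\|uf^\nu\|^2/\|uf^{\nu-1}\|^2
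\]
when $\nu-1$ and the exponents of $u$ are non-negative integers. This determines $b$ for all exponents, since it is a polynomial in them. By Proposition \ref{prop-b} we obtain the rule
\begin{equation}\label{rule}
\text{a factor $\Gamma(n\nu+k)$ of $\|uf^\nu\|^2$ contributes $z^n-e^{-2\pi\bi k}$ to $R_\chi$,}
\end{equation}
provided $\kappa$ is an integer or can be ignored. We write $\approx$ for equality up to a factor that is a constant times an exponential function of the exponents. Such factors do not affect the zeros of $b$.

We need three families of invariants of products of copies of $SL_2$. For $v_i,v\in\bC^2$ and a binary quadratic form $X$, put
\[
F_1^{a,b,c}=\det(v_2,v_3)^a\det(v_1,v_3)^b\det(v_1,v_2)^c,\qquad F_2^{a,b}=(\det X)^aX(v)^b .
\]
Let $A$ and $B$ be planes. An element $Y\in A\otimes B\otimes\bC^2$ is a pair $Y_1,Y_2\in A\otimes B$. Write $Y_1\wedge Y_2=(X_1,X_2)\in\Lambda^2(A\otimes B)=S^2A\oplus S^2B$. For $v\in A^*$ and $w\in B^*$, put
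\[
F_3^{a,b,c}(Y,v,w)=(\det X_1)^aX_1(v)^bX_2(w)^c .
\]

\begin{lemma}\label{lem-norm}
Let $Z$ be a $2\times2$ matrix of variables. Let $F$ be homogeneous of degree $b$ in $v\in\bC^2$, possibly depending on further variables. Then
\begin{align}
\|F_1^{a,b,c}\|^2&\approx a!\,b!\,c!\,(a+b+c+1)!,\label{n1}\\
\|(\det Z)^aF(Zv)\|^2&\approx a!\,(a+b+1)!\,\|F\|^2,\label{nz}\\
\|F_2^{a,b}\|^2&\approx a!\,b!^2\,\Gamma(a+b+\tfrac32),\label{n2}\\
\|F_3^{a,b,c}\|^2&\approx a!\,b!^2c!^2\,\Gamma(a+b+\tfrac32)\,\Gamma(a+c+\tfrac32)\,(a+b+c+1)!.\label{n3}
\end{align}
\end{lemma}

\begin{proof}
Let $N$ be a Hermitian space and $H$ a form of degree $k$ on $\Lambda^2N$. Let $H^\circ$ be its component orthogonal to the ideal of Pl\"ucker relations. Then on $N\oplus N$ we have
\begin{equation}\label{castling}
\|H(y_1\wedge y_2)\|^2=(k+1)!\,\|H^\circ\|^2 .
\end{equation}
Indeed, both sides are $U(N)$-invariant Hermitian forms on the degree $k$ part of the Pl\"ucker ring, which is irreducible. They agree on the $k$-th power of a Pl\"ucker coordinate, because a $2\times2$ determinant has $\|\det^k\|^2=\sum_j\binom kj^2j!^2(k-j)!^2=(k+1)!\,k!$.

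If $\dim N=3$ there are no relations. This gives \eqref{n1}. It also gives \eqref{nz}, since $\det Z$ and the two entries of $Zv$ are the Pl\"ucker coordinates of the two rows of $Z$ and the vector $(v_2,-v_1)$, up to sign.

For \eqref{n2}, the mean of $|v|^{4b}$ is $(2b+1)!\approx b!\,\Gamma(b+\frac32)$. By $SU_2$-invariance we may replace $v$ by a fixed unit vector at the cost of this factor. In suitable orthonormal coordinates, $\det X$ is a multiple of the sum $q$ of three squares, and $X(v)$ is an isotropic linear form $\ell$. The adjoint of $q$ is the Laplacian, which sends $q^a\ell^b$ to $4a(a+b+\frac12)q^{a-1}\ell^b$. Hence
\[
\|q^a\ell^b\|^2\approx a!\,b!\,\Gamma(a+b+\tfrac32)/\Gamma(b+\tfrac32),
\]
and \eqref{n2} follows.

For \eqref{n3}, fix $v$ and $w$ in the same way and apply \eqref{castling} with $N=A\otimes B$ and $k=2a+b+c$. In suitable orthonormal coordinates on $S^2A\oplus S^2B$, the only relation is $q_1+q_2$. Put $H_j=q_1^jq_2^{a-j}\ell_1^b\ell_2^c$ for $0\le j\le a$, so that $H$ is a multiple of $H_a$. The $H_j$ are orthogonal, and $H_j\equiv-H_{j+1}$ modulo the relation. The polynomial $\sum_j(-1)^jH_j/\|H_j\|^2$ is orthogonal to every $H_j+H_{j+1}$. It is therefore killed by the Laplacian, which maps the span of the $H_j$ to the corresponding span for $a-1$. So it is proportional to $H_a^\circ$, and
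\[
\|H_a^\circ\|^{-2}=\sum_j\|H_j\|^{-2}.
\]
Put $\beta=b+\frac32$ and $\gamma=c+\frac32$. By the previous paragraph,
\[
(2b+1)!\,(2c+1)!\,\|H_j\|^2\approx b!^2c!^2\,j!\,(a-j)!\,\Gamma(\beta+j)\,\Gamma(\gamma+a-j),
\]
where the omitted factor does not depend on $j$. Vandermonde's identity gives
\[
\sum_j\frac{\Gamma(a+\beta)\,\Gamma(a+\gamma)}{j!\,(a-j)!\,\Gamma(\beta+j)\,\Gamma(\gamma+a-j)}
=\sum_j\binom{a+\gamma-1}{j}\binom{a+\beta-1}{a-j}=\binom{k+1}{a}.
\]
Since $(k+1)!/\binom{k+1}{a}=a!\,(a+b+c+1)!$, this proves \eqref{n3}.
\end{proof}

\subsection{The trivial character}
When $m$ is the (twisted) Coxeter number, the entry of Table \ref{tab1} is $\prod_i(z^{n_i}-1)$, by \eqref{cox}. Eight gradings remain. Their sets $J$ are taken from \cite[\S8]{RLYG}, and in each case the derived group of $G_0$ is $SL_2^{|J|}$. We write $[n]=z^n-1$.
\[
\begin{array}{l|l|l|l}
\text{type}&J&f&R_{\chi_0}\\\hline
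(F_4,8)&3&x_0x_1^2\,F_2^{1,1}&[1][2]\cdot[1]^3(z^2+1)\\
({}^2E_6,12)&2&x_0^2x_4^2\,F_2^{1,2}&[2]^2\cdot[1][2]^2(z^3+1)\\
(E_6,9)&4&x_0x_1x_6\,F_1^{1,1,1}&[1]^3\cdot[1]^3[3]\\
(E_7,14)&4&x_0x_1^2x_6^2x_7\,F_1^{2,1,1}&[1]^2[2]^2\cdot[1]^2[2][4]\\
(E_8,24)&4&x_0x_1^2x_6^4x_7^3x_8^2\,F_1^{3,2,1}&[1][2]^2[3][4]\cdot[1][2][3][6]\\
(E_8,20)&4,6&x_0x_1^2x_8^2\det Z\,F_1^{2,1,2}(v_1,v_2,Zv_3)&[1][2]^2\cdot[1][4]\cdot[1][2]^2[5]\\
(E_8,15)&2,3,5,7&x_0^2(\det Z)^2F_3^{1,2,2}(Y,v,Zw)&[2]\cdot[2][6]\cdot[1][2]^4[5](z^3+1)^2\\
(G_2,3)&1&x_0^2\,\on{disc}&[2]\cdot\Phi_1^2\Phi_6
\end{array}
\]
The variables come from \S\ref{ssec-kac}. In $F_2$, the form $X$ belongs to the long neighbour of $J$ and $v$ to the short one. In $F_1$ we have $(v_1,v_2,v_3)\in V_2\oplus V_3\oplus V_5$, except that $Z\in V_5$ and $v_3\in V_7$ for $m=20$. For $m=15$ we have $(v,Y,Z,w)\in V_1\oplus V_4\oplus V_6\oplus V_8$. For $G_2$, the space $V_2$ consists of binary cubics and $\on{disc}$ is the discriminant.

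Each polynomial in the third column is invariant under the derived group. Its degrees in the $V_i$ are proportional to the marks, and its total degree is $|W|$. So it is $f$. In the first seven rows, the last column is \eqref{rule} applied to Lemma \ref{lem-norm}. In the last row we use Shintani's $b$-function $\nu^2(\nu^2-\frac1{36})$ of the discriminant \cite{Sh}. This completes Table \ref{tab1}.

\subsection{Characters that extend to $G_0$}
For inner $\theta$ and $l\notin J$, the fundamental weight $\omega_l=\sum k_i\alpha_i$ is a character of $G_0$. It is the character of any $u$ that has degree $k_i$ in $V_i$ for all $i\notin J$. In types $E_6$ and $E_7$ we use
\[
\omega_1=\tfrac13(4,3,5,6,4,2),\qquad\omega_7=\tfrac12(2,3,4,6,5,4,3),
\]
which generate the character group of $I=Z_G$. In type $F_4$ we use $\omega_4=(1,2,3,2)$. Formulas \eqref{cox} and \eqref{rule} give
\[
\begin{array}{l|l|l}
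\text{type}&u&R_\chi\\\hline
(E_6,12)&\prod x_i^{k_i}&(z^3-1)^3(z^3+1)\\
(E_6,9)&x_1^{4/3}x_6^{2/3}F_1^{1,\,1/3,\,2/3}&(z^3-1)^3\\
(E_7,18)&\prod x_i^{k_i}&(z^2-1)^3(z^4-1)(z^6-1)(z^2+1)\\
(E_7,14)&x_1x_6^2x_7^{3/2}F_1^{3/2,\,1,\,1/2}&(z^2-1)^5(z^2+1)^2\\
(F_4,8)&x_1F_2^{1/2,\,1}&(z-1)^5(z+1)^3
\end{array}
\]
For $E_6$, the character $\chi^{-1}$ comes from $u^{-1}$ and has the same polynomial. In the first four rows $\kappa$ can be ignored.

In the last row we must check that $\kappa\in\bZ$, that is, that $\det X$ does not vanish at $E$. The weights of $\check\varrho$ on $\Lg_1$ are $-7,1,9$, and the roots of $G_0$ have height $\pm8$. So the three weight lines of $V_2=S^2\bC^2$ have weights $-7,1,9$, and the middle one is a simple root space. The component of $E$ in $V_2$ spans it, and so is a non-degenerate form. Finally, $\omega_4|_I$ is the non-trivial character of $I\cong\mu_2$, since its polynomial differs from $R_{\chi_0}$.

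\subsection{Type $(G_2,3)$}
The last case is $\chi\ne\chi_0$ in type $(G_2,3)$. Here $W_\chi=\mu_3$ has index $2$ in $W$, so $\sigma$ inverts $I\cong\mu_3$. The zeros of the cubic $\bar R_\chi$ are the scalars by which $\sigma^2$ acts on the simple subquotients of $\cM_\chi$. We must show that they all equal $1$.

Let $\bC^*$ act on $\Lg_1=V_0\oplus V_2$ by scaling the line $V_0$, and dually on $\Lg_{-1}$. This action commutes with $G_0$. Every simple equivariant perverse sheaf on the nilpotent cone of $\Lg_{-1}$ is monodromic for it, and the Fourier transform preserves the monodromy scalar up to inversion.

The group $G_0$ acts on $V_0$ by a generator of its character group, with kernel $SL_2$. So the nilpotent orbits that are not fixed pointwise by $\bC^*$ correspond to the $SL_2$-orbits of the singular cubics $0$, $p^2q$ and $p^3$, where $p,q$ are coordinates on $\bC^2$. Their stabilisers have component groups $1$, $1$ and $\mu_3$. A constant local system has trivial monodromy. Hence at most two character sheaves have non-trivial monodromy.

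On $\Lg_1^{rs}$, an orbit of the unit circle defines a central element of $\widetilde B_W$. It lies over $\sigma^2$, because $f$ is quadratic in $x_0$. As $\sigma$ inverts $I$, the only such central element is $\sigma^2$ itself. The factor $\Phi_6$ of $R_{\chi_0}$ gives two character sheaves on which $\sigma^2\neq1$ and $I$ acts trivially. By the bound above there are no others with $\sigma^2\ne1$. So $\sigma^2=1$ on every simple subquotient of $\cM_\chi$, and $\bar R_\chi=\Phi_1^3$. This completes the proof of Theorem \ref{main}.

\end{document}
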